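\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\BB{{\mathbb B}}
\def\BC{{\mathbb C}}
\def\BP{{\mathbb P}}
\def\BQ{{\mathbb Q}}
\def\BZ{{\mathbb Z}}
\def\CI{{\mathcal I}}
\def\CL{{\mathcal L}}
\def\CN{{\mathcal N}}
\def\CO{{\mathcal O}}
\def\CP{{\mathcal P}}
\def\CT{{\mathcal T}}
\def\rk{\operatorname{rk}}
\def\Ker{\operatorname{Ker}}
\def\Res{\operatorname{Res}}
\def\iso{\buildrel\sim\over\longrightarrow}
\begin{document}

\title[Vertex Algebras and Instanton Corrections]
{\bf Vertex Algebras and Instanton Corrections on Calabi-Yau Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer to Borisov's flatness problem for the vertex
algebras of toric mirror symmetry: in each dimension at least three there are
Calabi-Yau hypersurfaces for which an explicit instanton differential removes
chiral de Rham cohomology classes of every positive conformal weight. We also
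prove that the chiral de Rham cohomology of a quintic threefold is never
mirror to that of a mirror quintic, even as a bigraded vector space.
\end{abstract}

\maketitle

\centerline{\bf Introduction}

\bigskip

For a Calabi-Yau manifold $Y$, the cohomology
$H(Y)=H^{*}(Y,\Omega^{ch}_{Y})$ of the chiral de Rham complex [MSV] is a
vertex algebra with an action of the $N=2$ superconformal algebra, $N2$. It is
expected to be the space of states of the half-twisted sigma model at infinite
volume [Ka]. When $Y$ is a toric hypersurface, Borisov [B1] constructed a
candidate for the space of states at finite volume. This is a family of vertex
algebras $V_{f,g}$ which is mirror symmetric by design and degenerates to
$H(Y)$. Gorbounov and Malikov [GM] used the same methods to relate $H(Y)$ to
the Landau-Ginzburg orbifold.

The degeneration takes place at the level of complexes. Borisov left open
whether it is flat on cohomology, that is, whether the conformal weight spaces
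keep their dimensions [B1, sect.~11]; see also [BK, sect.~2]. Flatness would
imply that the spaces $H(Y)$ themselves are mirror symmetric. We show that
both statements are false.

{\it Preparations.} Let $\BP$ be a smooth projective toric variety of
dimension $d+1$ with nef anticanonical class. It determines dual lattices $M$,
$N$ of rank $d+2$, dual cones $K\subset M$, $K^{*}\subset N$, and the sets
$\Delta$, $\Delta^{*}$ of their points of degree one, see 1.1. A function
$f:\Delta\rightarrow\BC$ defines an anticanonical hypersurface
$Y\subset\BP$, which we always assume to be smooth. Let
$\BB_{M\oplus K^{*}}$ be the lattice vertex algebra with fermions attached to
$M\oplus K^{*}$. Given $g:\Delta^{*}\rightarrow\BC$, set
$$
V_{f,g}=H_{D}(\BB_{M\oplus K^{*}}),\quad
D=\sum_{m\in\Delta}f_{m}(\tilde m e^{m})_{(0)}+
\sum_{n\in\Delta^{*}}g_{n}(\tilde n e^{n})_{(0)}.
$$
Call $g$ {\it generic} if the numbers $g_{n}$ are algebraically independent
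over $\BQ(f)$. An ample class on $\BP$ determines a degeneration of this
complex to one that computes $H(Y)$. Denote by $\CI\subset H(Y)$ the space of
limits of cocycles that are exact on the general fiber.

We write $V_{s}$ for the component of conformal weight $s$, and $V_{s,j}$ for
its part of fermionic charge $j$; differential forms have weight zero. Let
$p(.)$ be the partition function.

{\bf Theorem 1.} (cf. Theorem 3.2 and sect.~4) {\it Let $d\geq 3$, and let
$\BP$ be one of the following:

(a) a Fano variety with a toric morphism onto $\BP^{1}$;

(b) a product $\BP^{r}\times S$ with $r\geq 1$ and $\dim S\geq r+2$;

(c) the ambient variety of the mirror to the Calabi-Yau hypersurface in
$\BP^{d+1}$, resolved by means of the alcove triangulation.

Then for every smooth $Y$, generic $g$, and every $s\geq 1$,
$$
\dim (V_{f,g})_{s}\leq\dim H(Y)_{s}-2p(s-1).
\eqno{(1)}
$$
For a suitable ample class, $\CI$ is not contained in any finitely generated
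$N2$-submodule of $H(Y)$.}

\medskip

Thus infinitely many $N2$-multiplets disappear. The second result compares
the two ends of the family. The mirror involution of $N2$ turns a bigraded
space $V$ into the space $V^{\circ}$ with $V^{\circ}_{s,j}=V_{s+j,-j}$.

{\bf Theorem 2.} (cf. 5.3--5.5) {\it (i) Let $X\subset\BP^{4}$ be any smooth
quintic, and $Y$ any projective Calabi-Yau threefold with $h^{1,0}=0$,
$h^{1,1}=101$, $h^{2,1}=1$. Then the bigraded vector spaces $H(Y)$ and
$H(X)^{\circ}$ are not isomorphic.

(ii) Let $Y$ be the mirror quintic in any smooth projective crepant toric
resolution of its ambient variety. If the coefficients of $f$ and $g$ are
algebraically independent, then}
$$
\dim (V_{f,g})_{1,1}\leq\dim H(Y)_{1,1}-440.
\eqno{(2)}
$$

{\it Remarks.}

(i) The invariants that had been computed before do not see these defects.
The elliptic genus is mirror symmetric [BL], and the chiral rings of $V_{f,g}$
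have the expected dimensions [B2].

(ii) Theorem 1 is deduced from a combinatorial criterion, 3.1. The criterion
does not apply to $\BP=\BP^{d+1}$. In particular, we prove that the family is
not flat at the mirror quintic, and we do not decide whether it is flat at the
quintic. $\qed$

{\it Instanton interpretation.} The simplest case of Theorem 1 is a threefold
$$
Y=\{x_{0}^{2}A+x_{0}x_{1}B+x_{1}^{2}C=0\}\subset\BP^{1}\times\BP^{3},
$$
where $A,B,C$ are quartics. Put $x=x_{1}/x_{0}$. The \v Cech cocycle
$x^{-1}(\partial x)^{s}dx$ defines a class in $H^{1}(Y,\Omega^{ch}_{Y})$. We
find that it does not deform. The obstruction lies in
$H^{2}(Y,\Omega^{ch}_{Y})$, and its pairing with a similar class located at
$x=\infty$ is, up to normalization, the intersection number 64. This is the
number of rational curves $\BP^{1}\times\{A=B=C=0\}$ on a general $Y$. It is
for this reason that we speak of instantons. The conjectural relation of
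$V_{f,g}$ to the sigma model is not used in the proofs.

The closest earlier result is due to Malikov and Schechtman [MS, sect.~2.5].
They treat the analogous deformation for the Fano variety $\BP^{n}$ and show
that it removes everything of positive weight. Their argument uses classes in
$H^{n}(\BP^{n},\Omega^{1}\otimes\Omega^{n})$, and these are the model for
ours. In the Calabi-Yau case the evidence from physics was mostly in favor of
flatness. Instanton sums in linear sigma models tend to cancel [BW]. Aspinwall
and Plesser [AP] found corrections to the massless spectrum of the
$Z$-manifold, which is not a toric hypersurface, and found none for the
hypersurfaces they examined.

{\it Sketch of proof.} The degeneration is a complex over $\BC[t]$. We first
check that its cohomology is finitely generated near $t=0$ in each bidegree,
so that the loss of dimension is measured by torsion. Then we write down a
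vertex operator $u$ with $Du=t^{c}v$, $c>0$. To see that $v$ is not exact at
$t=0$, we multiply it by another cocycle. One coefficient of this operator
product has weight zero, and it is a non-zero product of divisor classes.

For Theorem 2 we isolate a direct summand of the weight one part of
$\Omega^{ch}$. It is an extension of $\CT\otimes\CT$ by
$\Omega^{1}\otimes\Omega^{1}$. On the mirror quintic, Riemann-Roch produces
700 classes in $H^{1}$ of the subsheaf, and they all survive. On the quintic
they lie in $H^{1}$ of the quotient, and the Hessian of the equation obstructs
some of them.

\bigskip\bigskip

\centerline{{\bf 1. Borisov's family}}

\bigskip

The material of this section comes from [B1]. We use the notation of
[GM, sect.~3] for vertex operators and recall those proofs whose details are
needed later.

{\bf 1.1. Toric data.} Let $\bar M$, $\bar N$ be dual lattices of rank $d+1$,
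$\Sigma$ the fan of $\BP$ in $\bar N$, and $\kappa\in H^{2}(\BP,\BC)$ the
canonical class. Put
$$
M=\bar M\oplus\BZ m_{*},\quad N=\bar N\oplus\BZ n_{*},\quad m_{*}\cdot n_{*}=1,
$$
and let $\bar n$ denote the $\bar N$-component of $n\in N$. Let $\Sigma(1)$ be
the set of vectors $\bar n+n_{*}$, where $\bar n$ generates a ray of $\Sigma$,
and let $\Delta^{*}=\Sigma(1)\cup\{n_{*}\}$.

By a {\it chart} we mean a semigroup $\sigma\subset N$ generated by $n_{*}$
and the elements of $\Sigma(1)$ that come from one maximal cone of $\Sigma$.
The corresponding affine spaces $U_{\sigma}$ cover the total space $\CL^{*}$
of the canonical bundle of $\BP$. Since $-\kappa$ is nef, the union $K^{*}$ of
the charts is the set of lattice points of a convex cone. Let $K\subset M$ be
its dual and $\Delta=\{m\in K:\ m\cdot n_{*}=1\}$. The function
$\sum_{m\in\Delta}f_{m}\chi^{m}$ on $\CL^{*}$ is fiberwise linear, and it is
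the equation of $Y$.

Call two elements of $K^{*}$ {\it adjacent} if they lie in a common chart. For
$n\in\Sigma(1)$ let $Z_{n}\in H^{2}(\BP,\BC)$ be the class of the toric
divisor, and put $Z_{n_{*}}=\kappa$. Each $\nu\in K^{*}$ is uniquely a sum
$n_{1}+\cdots+n_{i}$ of elements of $\Delta^{*}$ lying in one chart, and we
set $Z_{\nu}=Z_{n_{1}}\cdots Z_{n_{i}}$.

{\bf 1.2. The vertex algebra.} Let $\BB=\oplus_{m,n}\BB_{m,n}$ be the tensor
product of the lattice vertex algebra of $M\oplus N$ and the corresponding
$bc$-system [GM, 3.1]. The space $\BB_{m,n}$ is freely generated from the even
vector $e^{m+n}$ by the creation operators $\alpha_{(-l)}$ (even) and
$\tilde\alpha_{(-l)}$ (odd), where $l\geq 1$ and $\alpha$ runs over a basis of
$M\oplus N$. We have
$$
\tilde\alpha(z)\tilde\beta(w)\sim\frac{(\alpha,\beta)}{z-w},\qquad
e^{\alpha}(z)e^{\beta}=\pm z^{(\alpha,\beta)}
\exp\Big(\sum_{l>0}\frac{\alpha_{(-l)}}{l}z^{l}\Big)e^{\alpha+\beta},
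\eqno{(1.2.1)}
$$
where $(m+n,m'+n')=m\cdot n'+m'\cdot n$. The sign is $+$ if $\alpha$ and
$\beta$ both lie in $M$ or both lie in $N$. For $S\subset M\oplus N$, let
$\BB_{S}$ be the sum of the components indexed by $S$.

{\bf 1.3. Gradings.} On $\BB_{m,n}$ put $k=m\cdot n_{*}$ and
$i=m_{*}\cdot n$. Give weight $l-1$ to $\tilde\alpha_{(-l)}$ if $\alpha\in M$,
weight $l$ to $\tilde\alpha_{(-l)}$ if $\alpha\in N$, and weight $l$ to every
$\alpha_{(-l)}$. For a monomial in $\BB_{m,n}$ define
$$
\aligned
\text{weight}&=m\cdot n+k+(\text{total weight of the creation operators}),\\
\text{charge}&=i-k+\#(\text{fermions from }M)-\#(\text{fermions from }N),\\
\text{degree}&=i+k.
\endaligned
\eqno{(1.3.1)}
$$
The differential $D$ is a derivation of all products. It has degree 1 and
preserves weight and charge.

If $\{m^{l}\}$, $\{n^{l}\}$ are dual bases of $M$, $N$, then the cocycles
$$
Q=\sum_{l}n^{l}\tilde m^{l}-\partial\tilde m_{*},\qquad
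G=\sum_{l}m^{l}\tilde n^{l}-\partial\tilde n_{*}
$$
generate an $N2$-structure of central charge $3d$ inside $\BB_{0,0}$, see
[B2, sect.~4]. The modes of $Q$ and $G$ have square zero, and
$$
[Q_{(0)},G_{(1)}]=\text{weight},\qquad
[Q_{(1)},G_{(0)}]=\text{weight}+\text{charge}.
\eqno{(1.3.2)}
$$

{\bf 1.4. The degeneration.} Let $h:\bar N\rightarrow\BZ$ be the convex
support function of an ample toric divisor. We regard it as a function on $N$
and call it a {\it height}. For $n,n'\in K^{*}$ the number
$$
c(n,n')=h(n)+h(n')-h(n+n')
$$
is non-negative, and it is zero exactly when $n$ and $n'$ are adjacent. Hence
$$
C=\bigoplus_{m\in M,\,n\in K^{*}}t^{h(n)}\BC[t]\otimes\BB_{m,n}
$$
is a vertex algebra over $\BC[t]$, free as a module. Write
$E^{m+n}=t^{h(n)}e^{m+n}$ and equip $C$ with the differential
$$
D=D'+D'',\quad D'=\sum_{m\in\Delta}f_{m}(\tilde mE^{m})_{(0)},\quad
D''=\sum_{n\in\Delta^{*}}g_{n}(\tilde nE^{n})_{(0)}.
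$$
The fiber at $t\neq 0$ is the complex of the Introduction with parameters
$g_{n}t^{h(n)}$. Put $C_{0}=C/tC$. From now on all $g_{n}$ are non-zero.

The operator $D'$ raises $k$ by one. The operator $D''$ raises $i$ by one and
preserves $m$. Since $i\geq 0$, we have $k\leq p$ in degree $p$. So the
decreasing filtration by $k$ is exhaustive and reaches zero in each degree,
and therefore
$$
\text{\it the spectral sequence that starts with $D''$ converges.}
\eqno{(1.4.1)}
$$

{\bf 1.5. Theorem.} ([B1]) {\it There are isomorphisms of vertex algebras
$$
H_{D''}(C_{0})\iso H^{*}(\CL^{*},\Omega^{ch}_{\CL^{*}}),\qquad
H_{D}(C_{0})\iso H(Y).
$$
The second respects the $N2$-structures and takes (1.3.1) to the conformal
weight, the fermionic charge, and the cohomological degree.}

These isomorphisms come from two local facts.

(a) For each chart there is a quasiisomorphism
$\Omega^{ch}(U_{\sigma})\rightarrow(\BB_{M\oplus\sigma},D'')$, where only
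$n\in\sigma$ are kept in $D''$. It sends $\chi^{m}$ to $e^{m}$ and
$d\log\chi^{m}$ to $\tilde m$. The same is true, compatibly with restriction,
for intersections of charts. See also [GM, 3.3--3.6].

(b) The cohomology sheaf of $(\Omega^{ch}_{\CL^{*}},D')$ is concentrated in
fiber degree $k=0$ and equals $\Omega^{ch}_{Y}$. A differential form pulled
back from $\BP$ represents its restriction to $Y$. See [B1, sect.~5] and
[GM, 2.4.2].

Each $\BB_{M\oplus\sigma}$ is a quotient of $C_{0}$. So there are maps to the
\v Cech complex of the covering $\{U_{\sigma}\}$,
$$
C_{0}\longrightarrow\check C^{*}(\{\BB_{M\oplus\sigma}\})\longleftarrow
\check C^{*}(\{\Omega^{ch}(U_{\sigma})\}),
\eqno{(1.5.1)}
$$
and they are compatible with all products. For a fixed $n$ the middle term is
the cochain complex of the simplex whose vertices are the charts containing
$n$. Hence the first map is a quasiisomorphism for $D''$. So is the second, by
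(a). By (1.4.1) both remain quasiisomorphisms when $D'$ is added, and (b)
finishes the argument.

{\bf 1.6. Lemma.} {\it For $\nu\in K^{*}$, the cocycle $E^{\nu}\in C_{0}$
represents a non-zero multiple of
$Z_{\nu}|_{Y}\in H^{*}(Y,\Omega^{*}_{Y})=H(Y)_{0}$.}

{\bf Proof.} By multiplicativity we may assume that $\nu=n\in\Delta^{*}$. Let
$n\in\Sigma(1)$, and let $\chi^{m_{\sigma}}$, $m_{\sigma}\in\bar M$, be the
local equations of its toric divisor. In $\BB_{M\oplus\sigma}$ we have
$D\tilde m_{\sigma}=g_{n}E^{n}$. Thus in the middle term of (1.5.1),
$g_{n}E^{n}$ is cohomologous to the \v Cech cocycle
$\pm(\tilde m_{\sigma}-\tilde m_{\tau})=\pm d\log\chi^{m_{\sigma}-m_{\tau}}$.
This represents $Z_{n}$ up to a non-zero factor independent of $n$. For
$n=n_{*}$, use $D\tilde m_{*}=\sum_{n\in\Delta^{*}}g_{n}E^{n}$ and
$\kappa=-\sum_{n\in\Sigma(1)}Z_{n}$. $\qed$

{\bf 1.7. Mirror symmetry.} Call $f$ non-degenerate if the elements
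$z_{l}=\sum_{m}f_{m}(m\cdot n^{l})e^{m}$ generate an ideal of finite
codimension in $\BC[K]$. A general $f$ has this property, see [B2, sect.~4].

{\bf Lemma.} ([B1]) {\it If $f$ is non-degenerate, then
$\BB_{M\oplus K^{*}}\hookrightarrow\BB$ is a quasiisomorphism.}

{\bf Proof.} Let $\Delta=\{m_{1},m_{2},\dots\}$ and
$N_{j}=\{n:\ m_{1}\cdot n,\dots,m_{j}\cdot n\geq 0\}$. These sets decrease
from $N$ to $K^{*}$. For some $q$ we have $e^{qm_{j}}=\sum_{l}p_{l}z_{l}$ with
$p_{l}\in\BC[K]$. Put $\eta=\sum_{l}\tilde n^{l}p_{l}e^{-qm_{j}}$. By (1.2.1),
$D\eta=1+\eta'$, where $\eta'$ involves only those $n\in\Delta^{*}$ for which
$m_{j}\cdot n>0$. On $\BB_{M\oplus N_{j-1}}/\BB_{M\oplus N_{j}}$ the operator
$\eta'_{(-1)}$ is locally nilpotent. So $[D,\eta_{(-1)}]=1+\eta'_{(-1)}$ is
invertible there, and the quotient is acyclic. $\qed$

The complex $\BB$ is symmetric in $(M,f)$ and $(N,g)$, and by (1.3.1) the
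exchange acts on bigradings as $V\mapsto V^{\circ}$. Let $V'_{g,f}$ be the
algebra built from the dual data. For non-degenerate $f$ and $g$ we obtain
$$
V_{f,g}\iso (V'_{g,f})^{\circ}.
\eqno{(1.7.1)}
$$

\bigskip

\centerline{{\bf 2. Semicontinuity}}

\bigskip

That dimensions can only go up at $t=0$ is noted in the introduction to [B2].
The homogeneous components of $C$ have infinite rank, so we include a proof.
It also gives an exact formula for the jump.

{\bf 2.1. Lemma.} {\it Let $\Lambda=\BC[t]_{(t)}$ and
$C_{\Lambda}=\Lambda\otimes_{\BC[t]}C$. For a fixed weight and charge,
$H_{D''}(C_{0})$ is finite dimensional, and $H_{D}(C_{\Lambda})$ is a finitely
generated $\Lambda$-module.}

{\bf Proof.} Fix the weight $s$ and the charge $j$. In fiber degree $k$, the
relevant component of $\Omega^{ch}_{\CL^{*}}$ has ordinary conformal weight
$s-k$ and ordinary fermionic charge $j+k$. It vanishes for $k>s$. It also
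vanishes for $k\ll 0$, because the least weight of a state of charge $-q$
grows quadratically with $q$. For each remaining $k$, its direct image on
$\BP$ has a finite filtration with coherent quotients. The first assertion
follows from Theorem 1.5.

If we also fix $m$ and $i$, then the corresponding component of $C$ has finite
rank. Its $D''$-cohomology over $\Lambda$ is thus finitely generated, and the
reduction of this cohomology modulo $t$ embeds in $H_{D''}(C_{0})$. By
Nakayama's lemma it is zero for all but finitely many $(m,i)$. Now apply
(1.4.1). $\qed$

{\bf 2.2.} Let $\CI\subset H_{D}(C_{0})=H(Y)$ be the image of the torsion
submodule of $H_{D}(C_{\Lambda})$. This is a graded $N2$-submodule. A
superscript will indicate the degree.

{\bf Proposition.} {\it If $g$ is generic, then}
$$
\dim H(Y)^{p}_{s,j}=\dim (V_{f,g})^{p}_{s,j}+\dim\CI^{p}_{s,j}
+\dim\CI^{p+1}_{s,j}.
\eqno{(2.2.1)}
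$$

{\bf Proof.} Let $H^{p}=H^{p}_{D}(C_{\Lambda})_{s,j}$. There is an exact
sequence
$$
0\rightarrow H^{p}/tH^{p}\rightarrow H(Y)^{p}_{s,j}\rightarrow
\Ker(t|_{H^{p+1}})\rightarrow 0.
$$
By Lemma 2.1, $H^{p}$ is the direct sum of a free module of finite rank and
$\dim\CI^{p}_{s,j}$ cyclic torsion modules. It remains to find the rank. Both
$\{g_{n}\}$ and $\{g_{n}t^{h(n)}\}$ are algebraically independent over
$\BQ(f)$. Hence the complex defining $V_{f,g}$ and the complex
$\BC(t)\otimes_{\BC[t]}C$ come by extension of scalars from one complex over a
field of rational functions over $\BQ(f)$. So the rank is
$\dim(V_{f,g})^{p}_{s,j}$. $\qed$

{\bf 2.3.} In weight one we shall need a refinement. Set
$$
\mu_{j}(V)=\sum_{l\leq j}(-1)^{j-l}\dim V_{1,l},\quad\text{so that}\quad
\dim V_{1,j}=\mu_{j}(V)+\mu_{j-1}(V).
$$
For $V=H(Y)$ or $H(Y)^{\circ}$ the terms with $l<-1$ vanish. By (2.2.1) the
same is true for $V_{f,g}$ and $V_{f,g}^{\circ}$ if $g$ is generic.

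{\bf Lemma.} {\it If $g$ is generic, then
$\mu_{j}(V_{f,g})\leq\mu_{j}(H(Y))$ and
$\mu_{j}(V_{f,g}^{\circ})\leq\mu_{j}(H(Y)^{\circ})$.}

{\bf Proof.} Let $P_{j}=C_{1,j}\cap\Ker G_{(1)}$. By (1.3.2),
$C_{1,j}=P_{j}\oplus Q_{(0)}P_{j-1}$ as complexes, and $Q_{(0)}$ is injective
on $P_{j-1}$. Therefore, on the special and on the generic fiber, $\mu_{j}$ is
the dimension of the cohomology of $P_{j}$. Apply the proof of (2.2.1) to this
direct summand. For the second inequality replace $(Q_{(0)},G_{(1)})$ with
$(G_{(0)},Q_{(1)})$. $\qed$

\bigskip

\centerline{{\bf 3. The instanton differential}}

\bigskip

We now give a condition on the fan which forces $\CI$ to be large.

{\bf 3.1. Definition.} A {\it bridge} consists of a height $h$ and vectors
$m\in\bar M$, $\rho\in K^{*}$, $a,b\in\Sigma(1)$ such that:

(B1) $m\cdot\rho=0$, $m\cdot a=1$, $m\cdot b=-1$;

(B2) $m\cdot n\geq 0$ for all $n\in\Delta^{*}$ adjacent to $\rho+a$, and
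$m\cdot n\leq 0$ for all $n\in\Delta^{*}$ adjacent to $\rho+b$;

(B3) $c(b,\rho+a)<c(n,\rho+a)$ for all $n\in\Delta^{*}$ with $n\neq b$ and
$m\cdot n<0$;

(B4) the class $Z_{\rho+a+b}Z_{\rho+b}$ has non-zero restriction to $Y$.
$\qed$

The basic example is $\BP^{1}\times\BP^{3}$, where $\chi^{m}$ is the
coordinate on $\BP^{1}$, $\rho=0$, and $a$, $b$ correspond to the fibers over
$0$ and $\infty$.

Given a bridge, put $\nu=\rho+a+b$ and $r=m_{*}\cdot\rho+1$. For $s\geq 1$
define
$$
u_{s}=E^{sm+\rho+a},\qquad w_{s}=\tilde m_{(-1)}E^{-sm+\rho+b}.
$$
Both have weight $s$ and degree $r$. Their charges are $r$ and $r+1$.

{\bf 3.2. Theorem.} {\it Suppose that a bridge is given, and let
$c=c(b,\rho+a)$.

(i) We have $c>0$ and $Du_{s}=t^{c}v_{s}$, where $v_{s}\in C$ is a cocycle.
Thus $v_{s}$ defines a class in $\CI^{r+1}_{s,r}$.

(ii) The vector $w_{s}$ is a cocycle in $C_{0}$, and in $C_{0}$
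$$
(w_{s})_{(2s-1)}v_{s}=\pm g_{b}\,(E^{\nu})_{(-1)}E^{\rho+b}.
\eqno{(3.2.1)}
$$

(iii) For every $s\geq 1$ the class of $v_{s}$ in $H(Y)$ is non-zero.}

{\bf Proof.} Let $m'\in\Delta$. The field $\tilde m'(z)$ has no contraction
with $\tilde m$, and $m'$ is non-negative on $K^{*}$. By (1.2.1), the field of
$\tilde m'E^{m'}$ applied to $u_{s}$ or $w_{s}$ has no pole. Hence
$D'u_{s}=D'w_{s}=0$.

(i) For $n\in\Delta^{*}$, (1.2.1) gives
$$
(\tilde nE^{n})_{(0)}u_{s}=\pm t^{c(n,\rho+a)}\Res_{z}z^{s\,m\cdot n}\,
\tilde n(z)\exp\Big(\sum_{l>0}\frac{n_{(-l)}}{l}z^{l}\Big)E^{sm+\rho+a+n}.
$$
Only creation operators of $\tilde n(z)$ contribute, so this vanishes if
$m\cdot n\geq 0$. If $m\cdot n<0$, then the exponent of $t$ is positive by
(B2). By (B3) the least exponent occurs only for $n=b$. Therefore
$Du_{s}=t^{c}v_{s}$ with
$$
v_{s}\equiv g_{b}\,t^{h(\nu)}(\tilde be^{b})_{(0)}e^{sm+\rho+a}\pmod{tC}.
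\eqno{(3.2.2)}
$$
Since $C$ has no torsion, $Dv_{s}=0$.

(ii) The series $(\tilde nE^{n})(z)w_{s}$ has the form
$$
t^{c(n,\rho+b)}z^{-s\,m\cdot n}\Big(\frac{m\cdot n}{z}\,y+y'(z)\Big),\qquad
y\in C,\ y'(z)\in C[[z]].
$$
It has no pole if $m\cdot n\leq 0$. If $m\cdot n>0$, then it is divisible by
$t$ because of (B2). So $w_{s}$ is a cocycle in $C_{0}$.

By (3.2.2), formula (3.2.1) follows from this identity in $\BB$:
$$
(\tilde me^{-sm+\rho+b})_{(2s-1)}(\tilde be^{b})_{(0)}e^{sm+\rho+a}
=\pm e^{\nu+\rho+b}.
\eqno{(3.2.3)}
$$
The left side lies in $\BB_{0,\nu+\rho+b}$, has weight zero, and contains
equally many fermions from $M$ and from $N$. It is therefore a multiple of
$e^{\nu+\rho+b}$. The coefficient of $e^{\nu+\rho+b}$ in
$$
(\tilde me^{-sm+\rho+b})(x)\,(\tilde be^{b})(z)\,e^{sm+\rho+a}
$$
is the product of one fermionic contraction and three factors coming from the
pairings of the exponents. By (B1) these pairings are $s$, $-2s$ and $-s$, so
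the coefficient is
$$
\pm\frac{m\cdot b}{x-z}\,(x-z)^{s}x^{-2s}z^{-s}=\mp(x-z)^{s-1}x^{-2s}z^{-s}.
$$
Here $x^{-2s}z^{-1}$ occurs with coefficient $\pm 1$. This proves (3.2.3).

(iii) By Lemma 1.6 and (B4), the right side of (3.2.1) is not exact. Since
$w_{s}$ is a cocycle and $D$ is a derivation, $v_{s}$ is not exact in $C_{0}$
either. $\qed$

{\bf 3.3. Corollary.} {\it If there is a bridge and $g$ is generic, then
inequality (1) holds for all $s\geq 1$. Moreover, $\CI$ is not contained in
any finitely generated $N2$-submodule of $H(Y)$.}

{\bf Proof.} The current $J$ of $N2$ generates a Heisenberg algebra of
non-zero level. The weights of $H(Y)$ are bounded below, so $H(Y)$ is a free
module over $\BC[J_{(-1)},J_{(-2)},\dots]$. Applying these operators to
$v_{1}$, we get $\dim\CI^{r+1}_{s,r}\geq p(s-1)$. This space enters (2.2.1)
twice, in degrees $r$ and $r+1$. Summing (2.2.1) over all degrees and charges
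gives (1).

By the {\it support} of a vector in $C_{0}$ we mean the finite subset of $M$
over which it has non-zero components. The algebra $N2$ preserves the
$M$-grading. So all classes in a finitely generated $N2$-submodule can be
represented by cocycles supported in one finite set $S$. Suppose that for each
$s$ the class of $v_{s}$ has such a representative $y_{s}$, which we may take
to be homogeneous. Then $x_{s}=(w_{s})_{(2s-1)}y_{s}$ is a cocycle of weight
0, of charge and degree $2r+1$, supported in $S-sm$. By (3.2.1) it is not
exact.

By Lemma 2.1, the part of $H_{D''}(C_{0})$ of this weight and charge is
supported in a finite set $F\subset M$. Consider a cocycle of this weight and
charge whose support misses $F$. Its component with the least $k$ is
$D''$-closed, hence equals $D''y$ for some $y$ with the same support as that
component. Subtracting $Dy$ raises the least $k$, and it adds to the support
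only translates of old points by elements of $\Delta$.

Since $m\cdot n_{*}=0$, the values of $k$ on $S-sm$ do not depend on $s$.
Also $k\leq 2r+1$ in our degree. So a number of such steps that is bounded
independently of $s$ reduces $x_{s}$ to zero, provided that all the supports
encountered miss $F$. They do for $s\gg 0$. Then $x_{s}$ is exact, a
contradiction. $\qed$

\bigskip

\centerline{{\bf 4. Construction of bridges}}

\bigskip

By Corollary 3.3, Theorem 1 will follow once we find a bridge in each of its
three cases. To check (B4), note that $Z\in H^{*}(\BP,\BC)$ has non-zero
restriction to $Y$ whenever $\kappa Z\neq 0$.

{\bf 4.1. Fano varieties over $\BP^{1}$.} A toric morphism onto $\BP^{1}$
gives a primitive $m\in\bar M$ which does not change sign on any cone of
$\Sigma$. Take $\rho=0$. Then (B2) follows from (B1).

The hyperplane $m^{\perp}$ is a union of cones. Choose a wall in it, and let
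$a$ correspond to the remaining ray of the maximal cone on its positive side.
The fan is regular and $m$ is primitive, so $m\cdot a=1$.

Let $n\in\Sigma(1)$ satisfy $m\cdot n<0$. Then $n$ is not adjacent to $a$. The
support function $h_{0}$ of $-\kappa$ equals 1 on $\Sigma(1)$ and is strictly
convex, so $h_{0}(a+n)$ is 0 or 1. This leaves two cases.

{\it Case 1: $a+n=2n_{*}$.} Then $m\cdot n=-1$, and
$\kappa Z_{a+n}Z_{n}=\kappa^{3}Z_{n}$. This class is non-zero because
$-\kappa$ is ample and the divisor has dimension $d\geq 3$.

{\it Case 2: $a+n=n_{*}+n'$ with $n'\in\Sigma(1)$.} Take a maximal cone
containing $\bar n'$, and let $\ell$ be the linear function equal to 1 on its
generators. On the other ray generators $\ell\leq 0$. As
$\ell(\bar a)+\ell(\bar n)=1$, the cone contains exactly one of $\bar a$,
$\bar n$. The cone across the wall opposite to that vector still contains
$\bar n'$, so it contains the other one. Thus $n'$ is adjacent to both $a$ and
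$n$. It follows that $m\cdot n'=0$ and $m\cdot n=-1$. Furthermore,
$\kappa Z_{a+n}Z_{n}=\kappa^{2}Z_{n'}Z_{n}$ is non-zero, because the two
divisors meet in a subvariety of dimension $d-1\geq 2$.

So (B1), (B2), (B4) hold with any such $n$ in the role of $b$. Regard $c(n,a)$
as a linear form in the values of $h$ on $\Sigma(1)$. Its positive
coefficients are exactly those at $a$ and $n$, so these forms are pairwise
distinct. Choose a height on which they take distinct values, and let $b$ give
the least value. Then (B3) holds.

{\bf 4.2. Products.} Let $\BP=\BP^{r}\times S$, and let
$a_{0},\dots,a_{r}\in\Sigma(1)$ come from the first factor. Put
$$
a=a_{1},\quad b=a_{0},\quad\rho=a_{2}+\cdots+a_{r},\quad\chi^{m}=x_{1}/x_{0}.
$$
The only elements of $\Delta^{*}$ on which $m\neq 0$ are $a$ and $b$, and no
chart contains all the $a_{l}$. Hence (B1)--(B3) hold for any height. Here
$\nu=(r+1)n_{*}$, and $Z_{\rho+b}$ is the class of a fiber $S$. So
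$\kappa Z_{\nu}Z_{\rho+b}$ is the direct image of $\kappa_{S}^{r+2}$, where
$\kappa_{S}$ is the canonical class of $S$. It is non-zero because
$-\kappa_{S}$ is nef and big and $\dim S\geq r+2$.

{\bf 4.2.1.} {\it Example.} For $\BP^{1}\times\BP^{3}$ we get
$\int_{Y}Z_{\nu}Z_{b}=4^{3}=64$. Put $x=\chi^{m}$. The section
$x^{-1}(\partial x)^{s}dx$ corresponds to
$m_{(-1)}^{s}\tilde m_{(-1)}e^{sm}$. On the charts containing $a$, the
operator $D''$ sends this vector to $\pm g_{a}u_{s}$. On the other charts
$u_{s}$ restricts to zero. By (1.5.1), $u_{s}$ is proportional to the class
described in the Introduction.

{\bf 4.3. Mirrors of hypersurfaces in projective space.} Put $q=d+2$. Here
$\Delta^{*}$ is the set of monomials of degree $q$ in $q$ variables [Ba]:
$$
\Delta^{*}=\{\xi\in\BZ_{\geq 0}^{q}:\ \xi_{1}+\cdots+\xi_{q}=q\},\qquad
n_{*}=(1,\dots,1).
$$
Let $y_{j}=\xi_{1}+\cdots+\xi_{j}$ for $0\leq j\leq q-1$. The hyperplanes on
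which some $y_{j}-y_{i}$, $i<j$, takes an integer value cut this simplex into
unimodular simplices, the alcoves [KKMS, ch.~III]. The cones over the
resulting triangulation of the boundary form a regular fan $\Sigma$, and this
is the fan meant in Theorem 1 (c).

Let $\ell$ run over the equations $y_{j}-y_{i}-\text{const}$ of the
hyperplanes that meet the simplex. Put
$$
h(n)=\lambda+\sum_{\ell}|\ell(n)|,\qquad n\in\Sigma(1).
$$
For a large integer $\lambda$ this is a height. Indeed, the sum provides
strict convexity within each facet, and $\lambda$ provides it between facets.

Take $\rho=0$, let $m$ be equal to $\xi_{1}-1$ on $\Delta^{*}$, and let
$$
a=(2,0,\dots,0,q-2),\qquad b=(0,1,0,\dots,0,q-1).
$$
Then (B1) is clear. Condition (B2) holds because $\xi_{1}=1$ is one of our
hyperplanes.

To check (B3), let $m\cdot n<0$, that is, $\xi_{1}(n)=0$. If $n$ and $a$ share
no facet, then $c(n,a)\rightarrow\infty$ as $\lambda\rightarrow\infty$. If
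they share a facet, as $b$ and $a$ do, then
$$
c(n,a)=\sum_{\ell}\big(|\ell(a)|+|\ell(n)|-|\ell(a)+\ell(n)|\big).
$$
The hyperplane $\xi_{1}=1$ contributes 2. Any other hyperplane contributes a
positive amount if it strictly separates $a$ from $n$, and zero otherwise. Now
$y(a)=(0,2,2,\dots,2)$ and $y_{0}(n)=y_{1}(n)=0$. If no other hyperplane
separates, then $|y_{j}(n)-2|\leq 1$ and $|y_{j}(n)|\leq 1$ for all $j\geq 2$.
So $y(n)=(0,0,1,\dots,1)$, which means that $n=b$. Conversely, no other
hyperplane separates $a$ from $b$. This proves (B3).

Finally, $a+b=n'+n''$, where
$$
n'=(1,0,\dots,0,q-1),\qquad n''=(1,1,0,\dots,0,q-2).
$$
No two of $b,n',n''$ are strictly separated by a hyperplane. Hence they span a
triangle of the triangulation. It lies in the 2-face
$\xi_{3}=\cdots=\xi_{q-1}=0$. Thus $Z_{a+b}Z_{b}$ is the class of an orbit
closure of dimension $d-2\geq 1$. The polytope of the restriction of $-\kappa$
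to this orbit closure is the dual face, which also has dimension $d-2$. So
this restriction is nef and big, and (B4) follows.

Theorem 1 is proved. $\qed$

\bigskip

\centerline{{\bf 5. The quintic and its mirror}}

\bigskip

In this section we estimate the invariant $\mu_{1}$ of 2.3 by sheaf theory.
In 5.1 and 5.2, $X$ is any projective threefold with trivial canonical bundle
and Euler number $e\neq 0$.

{\bf 5.1. Two sheaves of weight one.} In coordinates adapted to the volume
form, the $N2$-structure of [MSV] is generated by
$Q=\sum_{l}dx_{l}\,\partial_{x_{l}}$ and
$G=\sum_{l}(\partial x_{l})\,\partial_{dx_{l}}$. Here $\partial$ is the
translation operator, and the generators are named as in [GM, 2.2]. Relations
(1.3.2) hold on the sheaf $\Omega^{ch}_{X}$.

The weight one part of $\Omega^{ch}_{X}$ is locally obtained from differential
forms by applying one of the creation operators
$$
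x_{l,(-2)},\quad\partial_{dx_{l},(-1)},\quad dx_{l,(-2)},\quad
\partial_{x_{l},(-1)}.
$$
The operator $G_{(1)}$ kills the states of the first two types. Up to sign, it
takes the third type to the first and the fourth to the second. Let $\CP$ be
its kernel in charge 1. The standard filtration of $\Omega^{ch}_{X}$ gives an
exact sequence of sheaves of vector spaces
$$
0\rightarrow\Omega^{1}\otimes\Omega^{1}\rightarrow\CP\rightarrow
\CT\otimes\Omega^{2}\rightarrow 0,
\eqno{(5.1.1)}
$$
in which the first map is $d\phi\otimes\omega\mapsto(\partial\phi)\omega$. The
decomposition used in the proof of Lemma 2.3 holds for sheaves too, so
$$
\mu_{1}(H(X))=\dim H^{*}(X,\CP).
\eqno{(5.1.2)}
$$

The mirror grading is that of the chiral polyvector fields of [GM, 2.3.3]. Its
weight zero part is $A=\Lambda^{*}\CT$. Its weight one part is obtained from
$A$ by applying one of
$$
x_{l,(-2)},\quad\partial_{dx_{l},(-2)},\quad dx_{l,(-1)},\quad
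\partial_{x_{l},(-1)}.
$$
As above, the kernel of $G_{(0)}$ consists of the states of the first two
types. The vertex subalgebra generated by $A$ is commutative. So
$\alpha\,d\beta\mapsto\alpha\,\partial\beta$ identifies this kernel with the
sheaf $\Omega^{1}_{A}$ of K\"ahler differentials of the superalgebra $A$ over
$\BC$. Let $\CN_{j}\subset\Omega^{1}_{A}$ be the part of polyvector degree
$j$. The operator $G_{(0)}$ raises this degree by one. Hence, by (1.3.2), the
component of mirror bidegree $(1,j)$ is isomorphic to
$\CN_{j}\oplus\CN_{j+1}$. We conclude that
$$
\mu_{1}(H(X)^{\circ})=\dim H^{*}(X,\CN_{2}),
\eqno{(5.1.3)}
$$
where $\CN_{2}$ fits into the exact sequence
$$
0\rightarrow\Omega^{1}\otimes\Lambda^{2}\CT\rightarrow\CN_{2}\rightarrow
\CT\otimes\CT\rightarrow 0.
\eqno{(5.1.4)}
$$

{\bf 5.2.} The volume form makes both (5.1.1) and (5.1.4) extensions of
$\CT^{\otimes 2}$ by $(\Omega^{1})^{\otimes 2}$. Since $e\neq 0$, the
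decomposition theorem shows that $X$ has holonomy $SU(3)$, and holomorphic
tensors on $X$ are parallel [Be]. The center of $SU(3)$ acts by a non-trivial
character on each of these two bundles. Hence their $H^{0}$, and by Serre
duality their $H^{3}$, vanish. The only connecting map left is
$$
\delta:\ H^{1}(X,\CT^{\otimes 2})\rightarrow
H^{2}(X,(\Omega^{1})^{\otimes 2}).
$$
Put $s_{i}=\dim H^{i}(X,S^{2}\Omega^{1})$. By Serre duality, the total
dimension of the cohomology of either extension is
$$
2\,(h^{1,1}+h^{2,1}+s_{1}+s_{2}-\rk\delta),
\eqno{(5.2.1)}
$$
with the respective $\delta$. Since $c_{1}=0$, we have
$ch_{3}(S^{2}\Omega^{1})=7\,ch_{3}(\Omega^{1})=-\frac{7}{2}c_{3}(X)$, and
Riemann-Roch gives
$$
s_{1}-s_{2}=\tfrac{7}{2}\,e.
\eqno{(5.2.2)}
$$

{\bf 5.3. Proposition.} {\it If $Y$ is as in Theorem 2 (i), then
$\mu_{1}(H(Y))\geq 1604$.}

{\bf Proof.} The operator $Q_{(1)}$ maps $\CP$ to $\Omega^{2}$, and it sends
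$(\partial x_{l})\omega$ to $\pm dx_{l}\wedge\omega$. So the summand
$\Omega^{2}\subset\Omega^{1}\otimes\Omega^{1}$ is a direct summand of $\CP$.
Hence the image of $\delta$ meets $H^{2}(Y,\Omega^{2})$ trivially, and
$\rk\delta\leq s_{2}$. Here $e=200$, so $s_{1}\geq 700$ by (5.2.2). Now
(5.1.2) and (5.2.1) give $\mu_{1}\geq 2(102+700)$. $\qed$

{\bf 5.4.} Let $X=\{F=0\}\subset\BP^{4}$ be a smooth quintic. Write $F_{l}$,
$F_{ll'}$ for the partial derivatives, and let
$R=\BC[x_{0},\dots,x_{4}]/(F_{0},\dots,F_{4})$ be the Milnor ring. It is a
graded Gorenstein ring with socle in degree 15. Let $r(F)$ be the rank of the
Hessian map
$$
R_{6}^{\oplus 5}\rightarrow R_{9}^{\oplus 5},\qquad
(P_{l})\mapsto\Big(\sum_{l}P_{l}F_{ll'}\Big)_{l'}.
\eqno{(5.4.1)}
$$

{\bf Proposition.} {\it We have $\mu_{1}(H(X)^{\circ})\leq 1604-2r(F)$.}

{\bf Proof.} All sheaves below are on $X$. Let $\CT'$, $\Omega'$ be the
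restrictions of the tangent and cotangent bundles of $\BP^{4}$. We use
throughout that $H^{1}(\CO(k))=H^{2}(\CO(k))=0$ for all $k$.

{\it Step 1: $s_{1}=0$.} The Euler sequence gives $H^{2}(\Omega'(-5))=0$. Its
symmetric square
$0\rightarrow S^{2}\Omega'\rightarrow\CO(-2)^{15}\rightarrow\CO(-1)^{5}
\rightarrow 0$ gives $H^{1}(S^{2}\Omega')=0$. Now
$$
0\rightarrow\Omega'(-5)\rightarrow S^{2}\Omega'\rightarrow S^{2}\Omega^{1}
\rightarrow 0
$$
shows that $s_{1}=0$. As $e=-200$, we get $s_{2}=700$. By (5.1.3) and (5.2.1)
it remains to prove that the connecting map of (5.1.4) has rank at least
$r(F)$.

{\it Step 2: twisted polyvector fields.} Let $\epsilon\in H^{1}(\CT(-5))$ be
the class of the extension
$0\rightarrow\CT\rightarrow\CT'\rightarrow\CO(5)\rightarrow 0$. By the Euler
sequence, the sections of $\CT'(k)$ are polynomial vector fields,
$H^{1}(\CT'(k))=0$ for all $k$, and $H^{2}(\CT'(k))=0$ for $k\neq 0$. The
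first two facts show that multiplication by $\epsilon$ is an isomorphism
$R_{5+k}\iso H^{1}(\CT(k))$. In particular,
$$
F_{l}\,\epsilon=0.
\eqno{(5.4.2)}
$$
Let $k\neq 0$. The third fact and the sequence
$0\rightarrow\CT'\rightarrow\CO(2)^{10}\rightarrow\Lambda^{2}\CT'
\rightarrow 0$ give $H^{1}(\Lambda^{2}\CT'(k))=0$. The connecting map of
$$
0\rightarrow\Lambda^{2}\CT\rightarrow\Lambda^{2}\CT'\rightarrow\CT(5)
\rightarrow 0
$$
is multiplication by $\pm\epsilon$, and it therefore embeds $H^{1}(\CT(5+k))$
in $H^{2}(\Lambda^{2}\CT(k))$. The latter space is dual to $H^{1}(\CT(-k))$,
so its dimension is $\dim R_{5-k}=\dim R_{10+k}$. Hence
$$
R_{10+k}\iso H^{2}(\Lambda^{2}\CT(k)),\quad P\mapsto P\epsilon^{2},\qquad
k\neq 0.
\eqno{(5.4.3)}
$$

{\it Step 3: the Leibniz rule.} Enlarge $A$ to the sheaf of superalgebras
$\widehat A=\oplus_{k\in\BZ}A(k)$. Let $\widehat\CN$ be the part of
$\Omega^{1}_{\widehat A}$ of polyvector degree 2 and twist 0. Then (5.1.4)
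maps to the exact sequence
$$
0\rightarrow\widehat\Omega\otimes\Lambda^{2}\CT\rightarrow\widehat\CN
\rightarrow\CT\otimes\CT\rightarrow 0,
$$
by the identity on the last term. Here $\widehat\Omega$ is the cokernel of
$(F_{l}):\CO(-5)\hookrightarrow\CO(-1)^{5}$. The new connecting map factors
through $\delta$, so
$$
\rk\delta\geq\dim\Ker\big(H^{2}(\widehat\Omega\otimes\Lambda^{2}\CT)
\rightarrow H^{2}(\widehat\CN)\big).
\eqno{(5.4.4)}
$$
By (5.4.3), the map
$(F_{l}):H^{2}(\Lambda^{2}\CT(-5))\rightarrow
H^{2}(\Lambda^{2}\CT(-1))^{\oplus 5}$ is zero. We thus get an embedding
$$
R_{9}^{\oplus 5}\hookrightarrow H^{2}(\widehat\Omega\otimes\Lambda^{2}\CT),
\qquad (P'_{l'})\mapsto\sum_{l'}P'_{l'}\,\epsilon^{2}dx_{l'}.
$$

The universal derivation $d:\widehat A\rightarrow\Omega^{1}_{\widehat A}$
induces a derivation on cohomology. Apply it to (5.4.2) and multiply by
$\epsilon$:
$$
\epsilon^{2}dF_{l}\pm(F_{l}\epsilon)\,d\epsilon=0\quad\text{in }
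H^{2}(\Omega^{1}_{\widehat A}).
$$
The second term vanishes, again by (5.4.2). Hence
$\sum_{l,l'}P_{l}F_{ll'}\epsilon^{2}dx_{l'}=0$ in $H^{2}(\widehat\CN)$ for all
sextics $P_{l}$. So the kernel in (5.4.4) contains the image of (5.4.1), and
$\rk\delta\geq r(F)$. $\qed$

{\bf 5.5.} {\it Proof of Theorem 2.} (i) The ring $R$ has no relations in
degree 3, so some $F_{ll'}$ is non-zero in $R_{3}$. By Gorenstein duality
$F_{ll'}R_{12}\neq 0$, and hence $F_{ll'}R_{6}\neq 0$. Thus $r(F)>0$.
Propositions 5.3 and 5.4 give
$$
\mu_{1}(H(X)^{\circ})<1604\leq\mu_{1}(H(Y)).
$$

(ii) For the Fermat quintic, (5.4.1) is the direct sum of the maps
$20x_{l}^{3}:R_{6}\rightarrow R_{9}$. The rank of each is the number of sextic
monomials in four variables with all exponents at most 3, which is
$\binom{9}{3}-4\binom{5}{3}=44$. So $r=220$ at the Fermat point. By
semicontinuity, $r(F)\geq 220$ if the coefficients of $F$ are algebraically
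independent.

Now let $Y$ be the mirror quintic with equation $f$. It has the Hodge numbers
required in (i), see [Ba]. The dual toric data are those of $\BP^{4}$, and $g$
is the equation of a smooth quintic $X$. By (1.7.1), Lemma 2.3 applied to
$X\subset\BP^{4}$, and Propositions 5.4 and 5.3,
$$
\mu_{1}(V_{f,g})=\mu_{1}\big((V'_{g,f})^{\circ}\big)\leq
\mu_{1}(H(X)^{\circ})\leq 1164\leq\mu_{1}(H(Y))-440.
$$
Lemma 2.3 applied to $Y$ gives $\mu_{0}(V_{f,g})\leq\mu_{0}(H(Y))$. The sum of
these two inequalities is (2). $\qed$

\bigskip\bigskip

\centerline{{\bf References}}

\bigskip

[AP] P.~Aspinwall, M.~R.~Plesser, Elusive worldsheet instantons in heterotic
string compactifications, arXiv:1106.2998.

[Ba] V.~Batyrev, Dual polyhedra and mirror symmetry for Calabi-Yau
hypersurfaces in toric varieties, {\it J. Algebraic Geom.} {\bf 3} (1994),
493--535.

[Be] A.~Beauville, Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de
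Chern est nulle, {\it J. Differential Geom.} {\bf 18} (1983), 755--782.

[BW] C.~Beasley, E.~Witten, Residues and world-sheet instantons,
{\it J. High Energy Phys.} {\bf 10} (2003), 065.

[B1] L.~Borisov, Vertex algebras and mirror symmetry,
{\it Comm. Math. Phys.} {\bf 215} (2001), 517--557, math/9809094.

[B2] L.~Borisov, Chiral rings of vertex algebras of mirror symmetry,
math/0209301.

[BK] L.~Borisov, R.~Kaufmann, On CY-LG correspondence for (0,2) toric models,
arXiv:1102.5444.

[BL] L.~Borisov, A.~Libgober, Elliptic genera of toric varieties and
applications to mirror symmetry, {\it Invent. Math.} {\bf 140} (2000),
453--485.

[GM] V.~Gorbounov, F.~Malikov, Vertex algebras and the
Landau-Ginzburg/Calabi-Yau correspondence, math/0308114.

[Ka] A.~Kapustin, Chiral de Rham complex and the half-twisted sigma-model,
hep-th/0504074.

[KKMS] G.~Kempf, F.~Knudsen, D.~Mumford, B.~Saint-Donat, Toroidal embeddings
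I, {\it Lecture Notes in Math.} {\bf 339}, Springer, 1973.

[MS] F.~Malikov, V.~Schechtman, Deformations of chiral algebras and quantum
cohomology of toric varieties, math/0001170.

[MSV] F.~Malikov, V.~Schechtman, A.~Vaintrob, Chiral de Rham complex,
{\it Comm. Math. Phys.} {\bf 204} (1999), 439--473.

\end{document}
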